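\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title{Aggregation equations with degenerate diffusion and very singular kernels: sharp continuity of solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that bounded solutions of $\rho_t=\Delta\rho^m-\nabla\cdot(\rho\nabla(-\Delta)^{-s}\rho)$ are H\"older continuous for all $m>1$ and $0<s\le\frac12$, and that uniformly bounded global solutions exist whenever $m>2-2s/d$. This answers two questions of Y.~P.~Zhang. The continuity result extends to attractive potentials with an arbitrary integrable singularity. For $m\le2$ the solutions are always H\"older continuous. For $m>2$ they have a modulus of continuity determined by the singularity, and H\"older continuity can fail. For the Riesz kernel with $m>2$ and $s$ small, the optimal exponent is exactly $2s/(m-2)$.
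\end{abstract}

\section{Introduction}
This paper concerns the continuity of nonnegative solutions of
\begin{equation}\label{pde}
\rho_t=\Delta(\rho^m)+\nabla\cdot(\rho\nabla(V*\rho))\quad\text{in }\R^d\times(0,T),
\end{equation}
where $d\ge1$, $m>1$, and the even potential $V$ may be so singular that $\nabla V$ is not locally integrable. The main example is the attractive Riesz potential
\begin{equation}\label{riesz}
V(x)=-c_{d,s}|x|^{2s-d},\qquad V*\rho=-(-\Delta)^{-s}\rho,
\end{equation}
with $0<s\le\frac12$ (and $s<\frac12$ if $d=1$). For radial monotone $V$, our hypotheses \textbf{(V1)}--\textbf{(V2)} in Section \ref{sec:app} allow every integrable singularity at the origin. The reference equation throughout is the \emph{porous medium equation} (PME), $w_t=\Delta(w^m)$.

Eq.\eqref{pde} models populations which attract one another at a distance and resist crowding; see the survey \cite{ccy}. It is formally the Wasserstein gradient flow of
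\begin{equation}\label{energy}
\mathcal F(\rho)=\int_{\R^d}\frac{\rho^m}{m-1}+\frac12\rho\,(V*\rho)\,dx .
\end{equation}

For $V\in C^2$ on the torus, Chayes, Kim and Yao \cite{cky} proved a uniform upper bound for all $m>1$ and H\"older continuity for $m<2$. Carrillo and Gvalani \cite{cg} obtained H\"older continuity for all $m>1$. For PME with a prescribed drift, H\"older estimates hold when the drift is sufficiently integrable \cite{kz,hz}. Using \cite{kz}, Zhang \cite{z} proved H\"older continuity for the Riesz potential with $s>\frac12$ and $d\ge3$; in that case a bounded density generates a bounded drift. When $s\le\frac12$ the drift $\nabla(-\Delta)^{-s}\rho$ is an operator of order $1-2s\ge0$ applied to $\rho$, and for $s<\frac12$ it need not even be a function. Zhang left open the regularity of solutions for $s\le\frac12$, and also their boundedness when in addition $m\ge2$. Gradient flow solutions have since been constructed in \cite{hmvv}, and minimizers of $\mathcal F$ are known to be H\"older continuous \cite{chmv}. We know of no continuity result for the evolution in this range.

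\medskip
\noindent$\bullet$ {\it Regularity properties.}
We measure the singularity by
$$
\kappa(r)=r+\int_{|z|<1}\min\{|z|,r\}\,|\nabla V(z)|\,dz,
$$
which is comparable to $r^{2s}$ for the Riesz potential with $s<\frac12$. Let $\alpha_*=\alpha_*(m,d)>0$ be the optimal spatial H\"older exponent of PME, defined in Section \ref{sec:stress}. We show that every bounded distributional solution of Eq.\eqref{pde} is continuous (Theorem \ref{main}). If $m\le2$, it is $C^\alpha$ for every $\alpha<\alpha_*$, however strong the singularity. If $m>2$, its modulus is essentially the larger of $r^\alpha$ and $\kappa(r)^{1/(m-2)}$. For the Riesz potential this gives every exponent
$$
\alpha<\alpha_*\quad\text{with}\quad \alpha(m-2)\le 2s .
$$
We assume neither an energy inequality nor a sign for the interaction.

\medskip
\noindent$\bullet$ {\it Optimality.}
For $m>2$ and attractive $V$ vanishing at infinity, there is a stationary solution which is at least $c\,\kappa(r)^{1/(m-2)}$ at distance $r$ inside its free boundary (Theorem \ref{sharp}). Hence all solutions are H\"older continuous if and only if $\kappa$ is bounded by a positive power of $r$. For the Riesz potential, $2s/(m-2)$ is the exact exponent whenever it is less than $\alpha_*$. This covers all small $s$ in any dimension, and all $m>(2-2s)/(1-2s)$ in dimension one. The number $2s/(m-2)$ appears in \cite{chmv} as the limit of a bootstrap argument for minimizers. We do not determine $\alpha_*$ for $d\ge2$, and we do not address uniqueness.

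\medskip
\noindent$\bullet$ {\it Boundedness and propagation.}
If $r^{d(m-2)}\kappa(r)\to0$ as $r\to0$, every datum in $L^1\cap L^\infty$ has a global solution which is bounded uniformly in time (Theorem \ref{bounded}). This condition always holds for $m\ge2$. For the Riesz potential it is the whole diffusion-dominated range $m>2-2s/d$. For attractive potentials, the H\"older estimate also yields finite speed of propagation (Theorem \ref{finite}).

\medskip
The key idea comes from \cite{cky}: regard the nonlocal term as given, rescale until it is small, and let the solution inherit the estimates of a nearby solution of PME. Our upper bound also follows \cite{cky}, where a rescaling makes the mass small and continuity turns small mass into small height. The comparison with PME in that paper uses the maximum principle and two derivatives of $V$. Here we freeze the \emph{stress} of the short-range interaction rather than its velocity. The stress, given by the formula of Irving and Kirkwood \cite{ik}, is bounded even when the velocity is undefined. A small stress can be handled by the monotonicity of PME in $H^{-1}$, which goes back to Br\'ezis \cite{b}. We also use the blow-up proof of excess decay of Giusti and Miranda \cite{gm}, and the iteration of Caffarelli \cite{c} in an intrinsic form like the one used for PME with a source in \cite{amu}.

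The paper is arranged as follows. Section \ref{sec:stress} treats PME with a small quadratic stress. Section \ref{sec:app} applies the results to Eq.\eqref{pde}. Section \ref{sec:sharp} proves optimality for $m>2$, and Section \ref{sec:finite} proves finite propagation. One compactness lemma is proved in the appendix.

\section{Continuity Estimates for PME with a Stress}\label{sec:stress}

In this section we study distributional solutions of
\begin{equation}\label{stresspme}
\rho_t=\Delta(\rho^m)+\nabla^2\!:\!S+\nabla\cdot F,\qquad \nabla^2\!:\!S:=\sum_{i,j}\partial_i\partial_jS_{ij}.
\end{equation}
All constants may depend on $d$ and $m$. For $X=(x,t)$ let $Q_r(X)=B_r(x)\times(t-r^2,t)$ and $Q_r=Q_r(0)$. The spaces $C^\gamma$ refer to the distance $|x-y|+|t-t'|^{1/2}$, and $\osc$ denotes the essential oscillation. We write $(f)_{X,r}$ for the mean of $f$ on $Q_r(X)$, and set
$$
\mathcal O(f;X,r):=\Big(\frac1{|Q_r|}\int_{Q_r(X)}|f-(f)_{X,r}|^2\Big)^{1/2}.
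$$
We need the following classical facts.

\begin{theorem}[\cite{dk,df}; see also \cite{v}]\label{pme}
Let $0\le w\le1$ solve PME in $\mathcal D'(Q_1)$. After modification on a null set, $w$ is continuous in $B_1\times(-1,0]$ and obeys the comparison principle in subcylinders. Moreover $\|w\|_{C^{\alpha_0}(Q_{3/4})}\le C_0$, where $\alpha_0,C_0>0$ depend only on $d$ and $m$.
\end{theorem}

Such a solution satisfies
\begin{equation}\label{retention}
w(0,0)=0\quad\Longrightarrow\quad w(0,t)=0\ \text{ for }-1<t<0 .
\end{equation}
Indeed, if $w(0,t_1)>0$, we can put below $w(\cdot,t_1)$ a Barenblatt solution centered at the origin, so low that its support stays in $B_{1/2}$ for a unit of time. Comparison then gives $w(0,0)>0$.

We define $\alpha_*$ as the supremum of those $\alpha<\min\{1,\frac1{m-1}\}$ for which there is a constant $C$ such that every $w$ in Theorem \ref{pme} satisfies
\begin{equation}\label{alphastar}
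|w(x,t)-w(y,t)|\le C|x-y|^\alpha\quad\text{for }(x,t),(y,t)\in Q_{1/2}.
\end{equation}
Thus $\alpha_*>0$. For $d=1$, Aronson's interior Lipschitz bound on $w^{m-1}$ \cite{a} gives $\alpha_*=\min\{1,\frac1{m-1}\}$.

We now describe the stresses of interest. For an odd kernel $G:\R^d\to\R^d$ with $\|G\|:=\int|z||G(z)|\,dz<\infty$ and bounded $\rho$, put
\begin{equation}\label{stress}
S_G[\rho](x):=-\frac12\int_{\R^d}\int_0^1G(z)\otimes z\;\rho(x+(1-\sigma)z)\,\rho(x-\sigma z)\,d\sigma dz .
\end{equation}
Then $|S_G[\rho]|\le\frac12\|G\|\sup\rho^2$. Writing $\nabla\varphi(y+z)-\nabla\varphi(y)=\int_0^1D^2\varphi(y+\sigma z)z\,d\sigma$, we find for $\varphi\in C_c^\infty$ that
\begin{equation}\label{ikid}
\frac12\iint G(x-y)\cdot(\nabla\varphi(x)-\nabla\varphi(y))\rho(x)\rho(y)\,dxdy=-\int S_G[\rho]:D^2\varphi\,dx .
\end{equation}
If also $G\in L^1$, oddness turns this into $\nabla^2\!:\!S_G[\rho]=\nabla\cdot(\rho\,G*\rho)$.

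\begin{definition}
A measurable function $\rho:Q_2\to[0,1]$ is an \emph{$\e$-solution} if it solves Eq.\eqref{stresspme} in $\mathcal D'(Q_1)$ with $S=S_G[\rho]$, where $G$ is odd and vanishes outside $B_1$, $\|G\|\le\e$, and $\|F\|_{L^\infty(Q_1)}\le\e$.
\end{definition}

The range of the kernel can be shortened at the expense of the flux. For $0<\ell\le1$, an $\e$-solution also solves the equation with $(G,F)$ replaced by
\begin{equation}\label{split}
G_\ell=G\mathbf 1_{B_\ell},\qquad F_\ell=F+\rho\,(G-G_\ell)*\rho,\qquad |F_\ell|\le2\e/\ell .
\end{equation}
Taking $\ell=r$ shows that for $(x_0,t_0)\in\overline{Q}_{1/2}$ and $r\le\frac14$,
\begin{equation}\label{zoom}
\rho(x_0+rx,t_0+r^2t)\ \text{ is a $2\e$-solution.}
\end{equation}

Our substitute for the maximum principle is the next lemma, whose proof is in Section \ref{sec:appendix}.

\begin{lemma}\label{cc}
Suppose $\partial_tu_n=\Delta h_n+\nabla^2\!:\!S_n+\nabla\cdot F_n$ in $\mathcal D'(Q_1)$. Assume that, in $L^2(Q_1)$, $u_n\rightharpoonup u$ and $h_n\rightharpoonup h$ weakly, $S_n\to0$ strongly, and $F_n$ is bounded. Then for every $\zeta\in C_c^\infty(B_1\times(-1,0])$,
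$$
\limsup_{n\to\infty}\int_{Q_1}\zeta^2(u_n-u)(h_n-h)\le0 .
$$
\end{lemma}

\begin{lemma}\label{compact}
Let $\rho_n\ge0$ be uniformly bounded solutions of Eq.\eqref{stresspme} in $Q_1$, with $S_n\to0$ and $F_n$ bounded in $L^2(Q_1)$. Then a subsequence converges strongly in $L^2(Q_1)$. If $F_n\to0$, the limit solves PME.
\end{lemma}

\begin{proof}
Along a subsequence, $\rho_n\rightharpoonup w$ and $\rho_n^m\rightharpoonup h$. Since $|a-b|^{m+1}\le(a-b)(a^m-b^m)$ for $a,b\ge0$,
$$
\int\zeta^2|\rho_n-w|^{m+1}\le\int\zeta^2(\rho_n-w)(\rho_n^m-h)+\int\zeta^2(\rho_n-w)(h-w^m).
$$
By Lemma \ref{cc} and weak convergence, the left side tends to zero. Both claims follow, because the sequence is uniformly bounded.
\end{proof}

We want to upgrade this to uniform convergence. Truncation arguments are not available, since $\nabla\rho^m$ is not known to be a function. Instead we show that the mean oscillation decays wherever the mean is positive.

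\begin{lemma}\label{onestep}
Let $\gamma,\lambda_0\in(0,1)$. There are $\theta\in(0,\frac12]$ and $\delta>0$ with the following property. If $0\le\rho\le1$ solves Eq.\eqref{stresspme} in $Q_r(X)$, and for some $E\in(0,\delta]$
$$
(\rho)_{X,r}\ge\lambda_0,\qquad\mathcal O(\rho;X,r)\le E,\qquad\mathcal O(S;X,r)+r\|F\|_{L^\infty(Q_r(X))}\le\delta E,
$$
then $\mathcal O(\rho;X,\theta r)\le\theta^\gamma E$.
\end{lemma}

\begin{proof}
We may assume that $Q_r(X)=Q_1$, and that $S$ has mean zero. If $u_t=a\Delta u$ in $Q_1$ with a constant $a\in[m\lambda_0^{m-1},m]$ and $(u^2)_{0,1}\le1$, then $\mathcal O(u;0,\theta)\le C_1\theta$ for $\theta\le\frac12$. Fix $\theta$ with $C_1\theta<\theta^\gamma$.

Suppose that the conclusion fails for a sequence $\rho_n,S_n,F_n,E_n$ with $\delta_n\to0$. Put
$$
\lambda_n=(\rho_n)_{0,1},\qquad u_n=\frac{\rho_n-\lambda_n}{E_n},\qquad a_n=\frac{\rho_n^m-\lambda_n^m}{\rho_n-\lambda_n}\in[\lambda_0^{m-1},m],
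$$
with $a_n=m\lambda_n^{m-1}$ where $\rho_n=\lambda_n$. Then
$$
\partial_tu_n=\Delta(a_nu_n)+\nabla^2\!:\!(S_n/E_n)+\nabla\cdot(F_n/E_n),
$$
and $S_n/E_n$ and $F_n/E_n$ tend to zero in $L^2$. Along a subsequence, $\lambda_n\to\lambda$ and $u_n\rightharpoonup u$. As $E_n\to0$, we have $a_n\to a:=m\lambda^{m-1}$ in measure. Hence $a_nu_n\rightharpoonup au$ and $u_t=a\Delta u$.

In the identity $a_nu_n-au=a_n(u_n-u)+(a_n-a)u$ the last term tends to zero in $L^2$. Lemma \ref{cc} therefore gives $\int\zeta^2a_n(u_n-u)^2\to0$, so $u_n\to u$ in $L^2(Q_{1/2})$. Thus $\mathcal O(u_n;0,\theta)<\theta^\gamma$ for large $n$, a contradiction.
\end{proof}

The lemma can be iterated because $S_G[\rho]$ is an average of products of translates of $\rho$. Its oscillation is therefore a small multiple of that of $\rho$, at every scale.

\begin{lemma}\label{positive}
Let $\gamma,\eta\in(0,1)$. There is $\e>0$ such that, if $\rho$ is an $\e$-solution and $\|\rho-\lambda\|_{L^2(Q_1)}\le\e$ for a constant $\lambda\ge\eta$, then $\|\rho-\lambda\|_{C^\gamma(Q_{1/4})}\le\eta$.
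\end{lemma}

\begin{proof}
Take $\theta,\delta$ from Lemma \ref{onestep} with $\lambda_0=\eta/2$. Let $r_k=\theta^kr_0$ and $\ell_k=r_k^{1-\gamma}$, where $r_0$ is fixed so that $\sum_{k\ge0}\ell_k\le\frac14$. Set
$$
R_k=\frac12-\sum_{j<k}\ell_j,\qquad D_k=B_{R_k}\times(-\tfrac14,0],\qquad E_k=\theta^{k\gamma}E_0 .
$$
We will choose first $E_0\le\delta$ and then $\e$. The constants $C$ below are independent of both. We claim that
\begin{equation}\label{campanato}
\mathcal O(\rho;X,r_k)\le E_k\quad\text{for all }X\in D_k,\ k\ge0 .
\end{equation}
If $\e\le|Q_{r_0}|^{1/2}E_0$, this holds for $k=0$, and also $|(\rho)_{X,r_0}-\lambda|\le E_0$ on $D_0$.

Assume Eq.\eqref{campanato} up to the index $k$, and let $X\in D_{k+1}$. Summing the differences of consecutive means gives
\begin{equation}\label{means}
|(\rho)_{X,r_k}-\lambda|\le E_0+\theta^{-(d+2)/2}\sum_{j<k}E_j\le CE_0 .
\end{equation}
So $(\rho)_{X,r_k}\ge\eta/2$ if $E_0$ is small. Now use Eq.\eqref{split} with $\ell=\ell_k$. For functions $f,g$ with values in $[0,1]$ we have $\mathcal O(fg)\le\mathcal O(f)+\mathcal O(g)$. A spatial translate of $X$ by less than $\ell_k$ belongs to $D_k$. Minkowski's inequality in Eq.\eqref{stress} thus yields
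$$
\mathcal O(S_{G_{\ell_k}}[\rho];X,r_k)\le\|G\|E_k\le\e E_k .
$$
Moreover $r_k|F_{\ell_k}|\le2\e r_k^\gamma\le2\e E_k/E_0$. If $\e(1+2/E_0)\le\delta$, Lemma \ref{onestep} gives Eq.\eqref{campanato} for $k+1$.

It follows that $\mathcal O(\rho;X,r)\le CE_0r^\gamma$ for all $X\in Q_{1/4}$ and $r\le r_0$. Campanato's criterion and Eq.\eqref{means} give $\|\rho-\lambda\|_{C^\gamma(Q_{1/4})}\le CE_0$, which is at most $\eta$ for small $E_0$.
\end{proof}

We come to the main result of the section.

\begin{theorem}\label{uniform}
Let $\rho_n$ be $\e_n$-solutions with $\e_n\to0$. A subsequence converges, in $L^2(Q_1)$ and in $L^\infty(Q_{1/2})$, to a solution $w$ of PME. If $w(0,0)>0$ and $\gamma\in(0,1)$, then for some $r>0$ this subsequence is eventually bounded in $C^\gamma(Q_r)$.
\end{theorem}

\begin{proof}
Lemma \ref{compact} provides the subsequence and its $L^2$ limit $w$. We first show that
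\begin{equation}\label{vmo}
\sup_{X\in\overline Q_{1/2}}\mathcal O(\rho_n;X,r)\to0\quad\text{as }(n,r)\to(\infty,0).
\end{equation}
Otherwise $\mathcal O(\rho_n;X_n,r_n)\ge c>0$ along a further subsequence with $r_n\to0$. Fix $\theta\in(0,\frac12)$ and rescale $Q_{r_n/\theta}(X_n)$ to $Q_1$. The rescaled stresses and fluxes are bounded by $\e_n$. Lemma \ref{compact} produces a solution $0\le w'\le1$ of PME with $\mathcal O(w';0,\theta)\ge c$. For small $\theta$ this contradicts Theorem \ref{pme}.

Fix $\gamma,\eta\in(0,1)$. By Eq.\eqref{zoom}, Eq.\eqref{vmo} and Lemma \ref{positive}, there are $r_1\le\frac14$ and $n_1$ such that, for $r\le r_1$, $n\ge n_1$ and $X\in\overline Q_{1/2}$,
\begin{equation}\label{implication}
(\rho_n)_{X,r}\ge\eta\ \Longrightarrow\ \|\rho_n-(\rho_n)_{X,r}\|_{L^\infty(Q_{r/4}(X))}+r^\gamma[\rho_n]_{C^\gamma(Q_{r/4}(X))}\le\eta .
\end{equation}
Taking $X=0$, $\eta<w(0,0)$ and $r$ small proves the last assertion of the theorem.

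For almost every $X\in Q_{1/2}$, the continuous function $g(r)=(\rho_n)_{X,r}$ tends to $\rho_n(X)$ as $r\to0$. Let $r\le r_1$ and $n\ge n_1$. If $g(r)\ge\eta$, then $|\rho_n(X)-g(r)|\le\eta$ by Eq.\eqref{implication}. If $g(r)<\eta$, then either $g<\eta$ on $(0,r]$, or $g(r')=\eta$ for some $r'<r$ and Eq.\eqref{implication} applies at the radius $r'$. In either event $0\le\rho_n(X)\le2\eta$. So in all cases
$$
|\rho_n(X)-(\rho_n)_{X,r}|\le2\eta .
$$
For fixed $r$, $(\rho_n)_{X,r}\to(w)_{X,r}$ uniformly in $X$, and $|(w)_{X,r}-w(X)|\le Cr^{\alpha_0}$. Hence $\limsup_n\|\rho_n-w\|_{L^\infty(Q_{1/2})}\le2\eta$, and $\eta$ is arbitrary.
\end{proof}

\begin{corollary}\label{alternative}
Let $0<\alpha<\alpha_*$. There are $\theta\in(0,\frac1{16}]$, $\e_0>0$ and $C$ such that every $\e_0$-solution satisfies at least one of the following:
\begin{enumerate}
\item[(i)] $\rho\le\theta^\alpha$ a.e.\ in $B_{2\theta}\times(-\frac14,0)$;
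\item[(ii)] $\osc_{Q_r}\rho\le Cr^\alpha$ for all $0<r\le1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $\alpha'\in(\alpha,\alpha_*)$, and let $C'$ be its constant in Eq.\eqref{alphastar}. Fix $\theta\le\frac1{16}$ with $C'(2\theta)^{\alpha'}<\theta^\alpha$. Suppose that for each $n$ some $\frac1n$-solution $\rho_n$ violates both (i) and (ii), the latter with $C=n$. Let $w$ be the limit given by Theorem \ref{uniform}.

If $w(0,0)>0$, the $C^\alpha$ bound near the origin and $0\le\rho_n\le1$ give (ii) with a fixed constant for large $n$. If $w(0,0)=0$, then $w\le C'|x|^{\alpha'}$ in $Q_{1/2}$ by Eq.\eqref{retention}, and uniform convergence gives (i) for large $n$. Both are contradictions.
\end{proof}

\begin{corollary}\label{smallmass}
There is $\bar\e>0$ such that every $\bar\e$-solution with $\|\rho\|_{L^1(Q_1)}\le\bar\e$ satisfies $\rho\le\frac12$ a.e.\ in $Q_{1/2}$.
\end{corollary}

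\begin{proof}
Apply Theorem \ref{uniform} to a sequence of counterexamples. Their limit is $w=0$.
\end{proof}

\section{Application to Aggregation Equations with Singular Kernels}\label{sec:app}

Only the force $K=\nabla V$, taken away from the origin, enters Eq.\eqref{pde}. In this section it may be any measurable vector field, not necessarily a gradient, such that:
\begin{enumerate}
\item[\textbf{(V1)}] $K(-z)=-K(z)$.
\item[\textbf{(V2)}] $\int_{B_1}|z||K(z)|\,dz<\infty$ and $L:=\sup_{|z|\ge1}|K(z)|<\infty$.
\end{enumerate}
If $V(z)=v(|z|)$ with $v\in C^1(0,\infty)$ monotone, the first condition in \textbf{(V2)} is equivalent to $V\in L^1(B_1)$, because $\int_0^1r^dv'(r)\,dr=d\int_0^1r^{d-1}(v(1)-v(r))\,dr$. As in the introduction, let
$$
\kappa(r)=r+\int_{B_1}\min\{|z|,r\}|K(z)|\,dz,\qquad0<r\le1 .
$$
This function is increasing, $\kappa(0+)=0$, and
\begin{equation}\label{kappa}
\int_{B_r}|z||K|\,dz\le\kappa(r),\qquad\int_{B_1\setminus B_r}|K|\,dz\le\frac{\kappa(r)}r .
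\end{equation}

\begin{definition}[Weak Solution]
A nonnegative $\rho\in L^\infty(0,T;L^1\cap L^\infty(\R^d))$ is a weak solution of Eq.\eqref{pde} if, for all $\varphi\in C_c^\infty(\R^d\times(0,T))$,
\begin{equation}\label{weak}
\int_0^T\!\!\int\rho\varphi_t+\rho^m\Delta\varphi\,dxdt=\int_0^TI(\rho,\varphi)\,dt,
\end{equation}
where
$$
I(\rho,\varphi):=\frac12\iint K(x-y)\cdot(\nabla\varphi(x)-\nabla\varphi(y))\rho(x)\rho(y)\,dxdy .
$$
It has initial datum $\rho_0$ if Eq.\eqref{weak}, with $\int\rho_0\varphi(\cdot,0)\,dx$ added on the left, holds for $\varphi\in C_c^\infty(\R^d\times[0,T))$.
\end{definition}

This is the usual symmetrized formulation, and \textbf{(V2)} makes $I$ absolutely convergent. For the Riesz potential, $I(\rho,\varphi)=\int\rho\nabla(V*\rho)\cdot\nabla\varphi$ whenever $\nabla(V*\rho)$ is locally integrable, as one sees by mollifying $V$. So the solutions constructed in \cite{z} are included.

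Let $\varphi(x)\ge0$ be smooth, with bounded first and second derivatives and $\int\varphi\rho_0<\infty$. Cutting $\varphi$ off at large $|x|$ and passing to the limit gives, for a.e.\ $t$,
\begin{equation}\label{moment}
\int\varphi\rho(\cdot,t)\,dx=\int\varphi\rho_0\,dx+\int_0^t\Big(\int\rho^m\Delta\varphi\,dx-I(\rho,\varphi)\Big)dt' .
\end{equation}
In particular the mass is conserved.

The link with Section \ref{sec:stress} is the scaling
\begin{equation}\label{scaling}
\tilde\rho(x,t)=M^{-1}\rho(x_0+rx,\,t_0+r^2M^{1-m}t),\qquad0<r\le1,\ M>0 .
\end{equation}
We treat $b_r:=(K\mathbf 1_{|z|\ge r})*\rho$ as a given drift, and apply Eq.\eqref{ikid} to the remaining part of $K$. Then $\tilde\rho$ solves Eq.\eqref{stresspme} with $S=S_G[\tilde\rho]$, where
\begin{equation}\label{scaled}
G(z)=M^{2-m}r^{d+1}K(rz)\mathbf 1_{B_1}(z),\qquad\|G\|\le M^{2-m}\kappa(r),\qquad F=rM^{1-m}\tilde\rho\,b_r .
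\end{equation}
Here $b_r$ is evaluated at the original point.

We call a nondecreasing function $\omega:(0,1]\to(0,\infty)$ with $\omega(0+)=0$ \emph{admissible} if:
\begin{enumerate}
\item[(a)] $r^{-\alpha}\omega(r)$ is nonincreasing for some $\alpha\in(0,\alpha_*)$;
\item[(b)] in the case $m>2$, $\kappa(r)\le A\,\omega(r)^{m-2}$ for some constant $A$.
\end{enumerate}
Admissible functions always exist. For any $\alpha\in(0,\alpha_*)$ we may take $\omega(r)=r^\alpha$ if $m\le2$, and
\begin{equation}\label{omega}
\omega(r)=\sup_{0<R\le1}\min\{1,(r/R)^\alpha\}\,\kappa(R)^{\frac1{m-2}}\qquad\text{if }m>2 .
\end{equation}

\begin{theorem}\label{main}
Let $m>1$, assume \textbf{(V1)}--\textbf{(V2)}, and let $\omega$ be admissible. Let $\rho$ be a weak solution of Eq.\eqref{pde} whose $L^1$ and $L^\infty$ norms are at most $H$ for a.e.\ $t$. Then $\rho$ is continuous in $\R^d\times(0,T)$ after modification on a null set, and at every point $X_0=(x_0,t_0)$,
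\begin{equation}\label{modulus}
\osc_{Q_r(X_0)}\rho\le C\,\frac{\omega(r)}{\omega(\min\{1,\sqrt{t_0}\})}\qquad\text{for }0<r\le\min\{1,\sqrt{t_0}\}.
\end{equation}
The constant $C$ depends only on $d,m,H,\omega,\alpha,A$, a bound for $L$, and a majorant of $\kappa$ which vanishes at $0$.
\end{theorem}

\begin{proof}
Replacing $\rho$ by $H^{-1}\rho(x,H^{1-m}t)$ and $K$ by $H^{2-m}K$, we may assume that $H=1$. Take $\theta,\e_0$ from Corollary \ref{alternative}. Since $\alpha(m-1)<1$, we have $q:=\theta^{1-\alpha(m-1)}<1$. Define $\e_1$ by
$$
\e_1\Big(\frac1{\theta(1-q)}+2\Big)=\e_0 .
$$
Choose $r_*\le1$ so that $Lr_*\le\e_1$, and so that $\kappa(r_*)\le\e_1$ if $m\le2$, or $A\omega(r_*)^{m-2}\le\e_1$ if $m>2$. Put
$$
r_0=\min\{r_*,\tfrac12\sqrt{t_0}\},\qquad r_k=\theta^kr_0,\qquad M_k=\frac{\omega(r_k)}{\omega(r_0)} .
$$
For both ranges of $m$,
\begin{equation}\label{mk}
\theta^\alpha M_k\le M_{k+1}\le M_k\le1,\qquad\kappa(r_k)\le\e_1M_k^{m-2}.
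\end{equation}
Let $\tau_k=4r_k^2M_k^{1-m}$ and $P_k=B_{2r_k}(x_0)\times(t_0-\tau_k,t_0)$. Then $\tau_0\le t_0$ and $\tau_{k+1}\le\theta q\tau_k\le\tau_k/16$. So the cylinders $P_k$ are nested, and $\rho\le M_0=1$ in $P_0$.

Suppose that $\rho\le M_j$ a.e.\ in $P_j$ for all $j\le k$. Let $\tilde\rho_k$ be given by Eq.\eqref{scaling} with $r=r_k$ and $M=M_k$. We claim that $\tilde\rho_k$ is an $\e_0$-solution. It is at most $1$ in $Q_2$, and $\|G\|\le\e_1$ by Eq.\eqref{scaled} and Eq.\eqref{mk}. It remains to bound the drift.

Let $x\in B_{r_k}(x_0)$ and $t_0-\tau_k<t<t_0$. If $r_{j+1}\le|z|<r_j$ with $j<k$, then $(x-z,t)\in P_j$. By Eq.\eqref{kappa} and Eq.\eqref{mk}, almost everywhere
$$
|b_{r_k}(x,t)|\le\sum_{j<k}M_j\frac{\kappa(r_j)}{\theta r_j}+\frac{\kappa(r_0)}{r_0}+L\le\frac{\e_1}\theta\sum_{j<k}\frac{M_j^{m-1}}{r_j}+\frac{2\e_1}{r_0}.
$$
As $(r_k/r_j)(M_j/M_k)^{m-1}\le q^{k-j}$, we obtain in $Q_1$
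$$
|F|\le r_kM_k^{1-m}|b_{r_k}|\le\frac{\e_1}{\theta(1-q)}+2\e_1=\e_0,
$$
which proves the claim.

Now apply Corollary \ref{alternative} to $\tilde\rho_k$. If (i) holds, then $\rho\le\theta^\alpha M_k\le M_{k+1}$ in $P_{k+1}$, and the induction continues. Let $N\le\infty$ be the first index at which (i) fails, and set $r_\infty=0$.

If $r_N<r\le r_0$, choose $k<N$ with $r_{k+1}<r\le r_k$. Then $Q_r(X_0)\subset P_k$, so
$$
\osc_{Q_r(X_0)}\rho\le M_k\le\theta^{-\alpha}\frac{\omega(r)}{\omega(r_0)} .
$$
If $0<r\le r_N$, then (ii) holds for $\tilde\rho_N$. Since $M_N\le1$, the scaling maps $Q_r(X_0)$ into $Q_{r/r_N}$. By (a),
$$
\osc_{Q_r(X_0)}\rho\le CM_N\Big(\frac r{r_N}\Big)^\alpha\le C\frac{\omega(r)}{\omega(r_0)} .
$$
For $r>r_0$ the same bound follows from $0\le\rho\le1$. Finally, (a) gives $\omega(r_0)\ge(r_*/2)^\alpha\omega(\min\{1,\sqrt{t_0}\})$. This proves Eq.\eqref{modulus}, and continuity follows because $X_0$ is arbitrary.
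\end{proof}

\begin{corollary}\label{rieszcor}
Let $m>1$ and $0<s\le\frac12$, and let $K$ be odd with $|K(z)|\le C|z|^{2s-d-1}$. Let $0<\alpha<\alpha_*$ satisfy $\alpha(m-2)\le2s$. Then every weak solution of Eq.\eqref{pde} belongs to $C^\alpha(\R^d\times[\tau,T))$ for each $\tau>0$. In particular this holds for the Riesz potential.
\end{corollary}

\begin{proof}
We have $\kappa(r)\le Cr^{2s}$ if $s<\frac12$, and $\kappa(r)\le Cr\log(e/r)$ if $s=\frac12$. In the latter case note that $\alpha(m-2)<1$. So $\omega(r)=r^\alpha$ is admissible.
\end{proof}

Next we show that bounded solutions exist, with a bound independent of time.

\begin{theorem}\label{bounded}
Let $m>1$, assume \textbf{(V1)}--\textbf{(V2)}, and suppose that
\begin{equation}\label{subcritical}
\lim_{r\to0}r^{d(m-2)}\kappa(r)=0 .
\end{equation}
Let $0\le\rho_0\in L^1\cap L^\infty(\R^d)$. Every weak solution with datum $\rho_0$ is bounded by a constant depending only on $d,m,L,\kappa,\|\rho_0\|_{L^1}$ and $\|\rho_0\|_{L^\infty}$. Moreover, such a solution exists on $\R^d\times(0,\infty)$.
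\end{theorem}

Eq.\eqref{subcritical} is automatic for $m\ge2$. For the kernels of Corollary \ref{rieszcor} it holds whenever $m>2-2s/d$.

\begin{proof}
Let $\mu=\int\rho_0>0$ and $H=\sup\rho$. Choose $(x_0,t_0)$ with $\rho(x_0,t_0)>H/2$. With $\bar\e$ from Corollary \ref{smallmass}, put
$$
R=\Big(\frac\mu{\bar\e H}\Big)^{1/d},\qquad r=\min\Big\{R,\ \tfrac12(t_0H^{m-1})^{1/2}\Big\}.
$$
Suppose that $H$ is large, so that $R\le1$. Define $\tilde\rho$ by Eq.\eqref{scaling} with $M=H$. It is defined on $\R^d\times(-4,0]$ and takes values in $[0,1]$. Since $|b_r|\le H\kappa(r)/r+L\mu$, both $\|G\|$ and $\sup|F|$ are at most
$$
\e(H):=H^{2-m}\kappa(R)+L\mu H^{1-m}.
$$
The factor $H^{2-m}$ is a fixed multiple of $R^{d(m-2)}$. Hence $\e(H)\to0$ as $H\to\infty$ by Eq.\eqref{subcritical}.

If $r=R$, then $\|\tilde\rho\|_{L^1(Q_1)}\le\mu/(HR^d)=\bar\e$. Otherwise $\tilde\rho$ starts at time $-4$ from a datum bounded by $\|\rho_0\|_\infty/H$. In that case we test its equation with $\varphi=\exp(-\sqrt{1+|x|^2})$. Using $|\nabla\varphi|+|D^2\varphi|\le C\varphi$ and $\tilde\rho^m\le\tilde\rho$, we get
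$$
\frac d{dt}\int\tilde\rho\varphi\,dx\le C\int\tilde\rho\varphi\,dx+C\e(H).
$$
So $\|\tilde\rho\|_{L^1(Q_1)}\le C(\|\rho_0\|_\infty/H+\e(H))$. In both cases, if $H$ exceeds a constant depending on the listed quantities, Corollary \ref{smallmass} and continuity give $\tilde\rho(0,0)\le\frac12$. This contradicts the choice of $(x_0,t_0)$ and proves the bound.

We turn to existence. For $K\in C_c^\infty$ it follows from the standard viscous approximation (see \cite{bs} and \cite[Section 3]{z}). After adding $\delta\Delta\rho$ and smoothing the datum, one has a classical solution which conserves mass. By the maximum principle it is at most $\|\rho_0\|_\infty\exp(t\mu\|\nabla\cdot K\|_\infty)$. Lemma \ref{compact}, with $S=\delta\rho\,\mathrm{Id}$, allows us to let $\delta\to0$.

For general $K$, choose odd $K_n\in C_c^\infty$ with
$$
\|K_n-K\mathbf 1_{1/n<|z|<n}\|_{L^1}\le\tfrac1n,\qquad|K_n(z)|\le L\ \text{ for }|z|\ge1 .
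$$
The associated functions satisfy $\kappa_n\le2\kappa$. By the first part, the corresponding solutions $\rho_n$ are uniformly bounded. By Theorem \ref{main}, a subsequence converges locally uniformly in $\R^d\times(0,\infty)$. Eq.\eqref{moment}, with $\varphi$ equal to $0$ on $B_R$ and to $1$ outside $B_{2R}$, gives for $R\ge1$
$$
\int_{|x|>2R}\rho_n(x,t)\,dx\le\int_{|x|>R}\rho_0\,dx+\frac{Ct}R .
$$
So the convergence also holds in $L^1(\R^d\times(0,T))$ for each $T$. Finally, $|z||K_n-K|\to0$ in $L^1_{\rm loc}$, and the last display makes the contribution of large $|x-y|$ to $I$ uniformly small. We may therefore pass to the limit in the weak formulation, including the initial datum.
\end{proof}

\section{The Case $m>2$: Optimality via Stationary Solutions}\label{sec:sharp}

In this section $m>2$, and $V(z)=v(|z|)$ satisfies \textbf{(V2)} with
\begin{equation}\label{attractive}
v\in C^1(0,\infty),\qquad v'>0,\qquad\lim_{r\to\infty}v(r)=0 .
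\end{equation}
We show that condition (b) on the modulus is necessary. The construction of a minimizer is standard (compare \cite{chmv}); we include it because $V$ is only locally integrable. The point is the lower bound.

\begin{theorem}\label{sharp}
Eq.\eqref{pde} has a continuous, radially nonincreasing, stationary weak solution $\rho$ with $\{\rho>0\}=B_R$ for some $R\in(0,\infty)$. For some $c>0$ it satisfies
$$
\rho(x)\ge c\,\kappa(R-|x|)^{\frac1{m-2}}\qquad\text{whenever }0<R-|x|\le\min\{1,R/2\}.
$$
\end{theorem}

\begin{proof}
Write $W=-V>0$. As $m>2$, we can fix $\Lambda$ with
\begin{equation}\label{Lambda}
\tfrac m{m-1}\Lambda^{m-1}>\Lambda\|W\|_{L^1(B_1)}+|v(1)| .
\end{equation}
The right side bounds $W*f$ for every $f$ in $\mathcal K:=\{0\le f\le\Lambda,\ \int f\le1\}$.

We minimize $\mathcal F$ over $\mathcal K$. The infimum is finite. It is negative, because $\mathcal F(\tau f)<0$ for $f\ne0$ and small $\tau$. By Riesz's rearrangement inequality there is a radially nonincreasing minimizing sequence, which is dominated by $\min\{\Lambda,C|x|^{-d}\}$. By Helly's theorem a subsequence converges a.e., hence in $L^2\cap L^m$. The interaction energy converges too, since $W$ is the sum of an integrable function and an arbitrarily small bounded one. So the limit $\rho\ne0$ is a minimizer.

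Let $p=\frac m{m-1}\rho^{m-1}$ and $U=W*\rho$. The function $U$ is positive and continuous, and it vanishes at infinity. Since $\mathcal K$ is convex, $\rho$ minimizes $f\mapsto\int(p-U)f$ over $\mathcal K$. Hence there is a multiplier $\lambda\ge0$ such that, a.e., $\rho=0$ where $p>U-\lambda$ and $\rho=\Lambda$ where $p<U-\lambda$. The second set is null by Eq.\eqref{Lambda}. Therefore
\begin{equation}\label{el}
p=(U-\lambda)_+ .
\end{equation}
In particular $\rho$ is continuous and $\sup\rho<\Lambda$.

If $\lambda$ were zero, $\rho$ would be positive everywhere. For $|x|\ge1$ we would then have
$$
p(x)\ge\rho(x)\int_{|y|\le|x|}W(x-y)\,dy\ge|B_1||v(2)|\,\rho(x).
$$
This bounds $\rho^{m-2}$ from below and contradicts $\rho\in L^1$. So $\lambda>0$, the set $\{\rho>0\}$ is a ball $B_R$, and $U=\lambda$ on $\partial B_R$.

For $\varphi\in C_c^\infty(\R^d)$ and small $|\tau|$, the push-forward of $\rho$ by $x\mapsto x+\tau\nabla\varphi(x)$ lies in $\mathcal K$. Differentiating its energy at $\tau=0$ gives $\int\rho^m\Delta\varphi=I(\rho,\varphi)$, so $\rho$ is a stationary weak solution. To justify the differentiation, note that the pairs with $|x-y|<\delta$ contribute to the difference quotient at most
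$$
\frac\Lambda{|\tau|}\int_{B_\delta}v((1+C|\tau|)|z|)-v((1-C|\tau|)|z|)\,dz\le C'\int_{B_{2\delta}}|z||\nabla V|\,dz,
$$
which tends to zero with $\delta$.

It remains to prove the lower bound. Let $x=(R-r)e$ and $x_0=Re$, where $|e|=1$ and $0<r\le\min\{1,R/2\}$. Let $\bar y$ be the reflection of $y$ in the hyperplane $\{y\cdot e=R-r/2\}$. By Eq.\eqref{el},
$$
p(x)=U(x)-U(x_0)=\int_{y\cdot e<R-r/2}\big(W(x-y)-W(x_0-y)\big)\big(\rho(y)-\rho(\bar y)\big)\,dy .
$$
Both factors are nonnegative, because $|x-y|\le|x_0-y|$ and $|y|\le|\bar y|$. We keep only the points $y=x-z$ with $z\cdot e\ge|z|/2$ and $|z|\le R/2$. For these,
$$
|y|\le|x|,\qquad\bar y\cdot e=R+z\cdot e\ge R,\qquad|x_0-y|=|z+re|\ge|z|+r/2 .
$$
Thus $\rho(y)-\rho(\bar y)\ge\rho(x)$. Polar coordinates and Fubini's theorem give
$$
\frac{p(x)}{\rho(x)}\ge c\int_0^{R/2}\big(v(\tau+\tfrac r2)-v(\tau)\big)\tau^{d-1}d\tau\ge c'\int_0^{R/2}\min\{\sigma,r\}\,v'(\sigma)\,\sigma^{d-1}d\sigma .
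$$
Call the last integral $J(r)$. Then $J(r)\ge rJ(1)$ with $J(1)>0$, and $\kappa(r)\le C(J(r)+r)$. So $\rho(x)^{m-2}\ge c\,\kappa(r)$.
\end{proof}

\begin{corollary}\label{iff}
Let $m>2$, and let $V$ satisfy \textbf{(V2)} and Eq.\eqref{attractive}.
\begin{enumerate}
\item All weak solutions of Eq.\eqref{pde} are locally H\"older continuous if and only if $\kappa(r)=O(r^\beta)$ for some $\beta>0$.
\item Suppose that, for some $\alpha\in(0,\alpha_*)$, we have $\kappa(R)\le C(R/r)^{\alpha(m-2)}\kappa(r)$ whenever $r\le R\le1$. Then Eq.\eqref{modulus} holds with $\omega=\kappa^{1/(m-2)}$, and with no modulus which is $o(\kappa^{1/(m-2)})$.
\item For the Riesz potential with $s<\frac12$ and $2s/(m-2)<\alpha_*$, the optimal spatial H\"older exponent is $2s/(m-2)$, and it is attained.
\end{enumerate}
\end{corollary}

\begin{proof}
The negative statements follow from Theorem \ref{sharp}. The positive ones follow from Theorem \ref{main}. In part 1 take $\omega=r^\alpha$ with $\alpha$ small. In part 2 the function in Eq.\eqref{omega} is comparable to $\kappa^{1/(m-2)}$. Part 3 is a special case of part 2.
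\end{proof}

\begin{remark}
Suppose $V(z)=-|z|^{-d}(\log|z|)^{-2}$ near the origin, so that $\kappa(r)$ is comparable to $1/|\log r|$ for small $r$. For $m\le2$, all weak solutions are $C^\alpha$ for every $\alpha<\alpha_*$. For $m>2$, the optimal modulus is $|\log r|^{-1/(m-2)}$. The change at $m=2$ is thus a property of the equation and not of the proof.
\end{remark}

\section{Finite Speed of Propagation for Attractive Potentials}\label{sec:finite}

Barrier proofs of finite propagation need bounds on the drift, which we do not have. For attractive potentials the H\"older estimate can be used instead.

\begin{theorem}\label{finite}
Let $V(z)=v(|z|)$ satisfy \textbf{(V2)}, with $v\in C^1(0,\infty)$ and $v'\ge0$. Suppose that $m\le2$, or that $\kappa(r)=O(r^\beta)$ for some $\beta>0$. Let $\rho$ be a weak solution on $(0,T)$, $T<\infty$, with compactly supported datum. Then the supports of $\rho(\cdot,t)$, $0<t<T$, lie in a fixed ball.
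\end{theorem}

\begin{proof}
Fix a unit vector $e$, and let $\rho_0$ vanish on $\{x\cdot e\ge a_0\}$. Put
$$
f(a)=\operatorname*{ess\,sup}_{0<t<T}\int_{x\cdot e>a}\rho(x,t)\,dx .
$$
Let $\Phi$ be smooth and convex, with $\Phi',\Phi''$ bounded, $\Phi=0$ on $(-\infty,0]$ and $\Phi(1)=1$. For $a\ge a_0$ and $h>0$, use $\varphi=\Phi((x\cdot e-a)/h)$ in Eq.\eqref{moment}. Convexity and $v'\ge0$ give $I(\rho,\varphi)\ge0$, so
\begin{equation}\label{tail}
f(a+h)\le Ch^{-2}\int_0^T\!\!\int_{x\cdot e>a}\rho^m\,dxdt .
\end{equation}

By hypothesis, $\omega=r^\alpha$ is admissible for some $\alpha>0$. Let $\ell=\min\{1,\sqrt t\}$, and suppose that $\rho(x,t)=\lambda$ with $x\cdot e\ge a$. By Theorem \ref{main}, $\rho(\cdot,t)\ge\lambda/2$ on a ball of radius $c\ell\lambda^{1/\alpha}$ about $x$. At least half of this ball lies in the half-space, so for a.e.\ $t$
$$
\lambda^{1+d/\alpha}\le C\ell^{-d}f(a).
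$$
Since $\lambda$ is bounded, $\lambda^{m-1}\le C\ell^{-1}f(a)^\sigma$ with $\sigma=\min\{\frac1d,\frac{(m-1)\alpha}{\alpha+d}\}$. As $\ell^{-1}$ is integrable on $(0,T)$, Eq.\eqref{tail} becomes
$$
f(a+h)\le C_1h^{-2}f(a)^{1+\sigma}.
$$
We finish with Stampacchia's iteration. Take $h^2>4^{1/\sigma}C_1f(a_0)^\sigma$ and $a_{k+1}=a_k+2^{-k}h$. By induction $f(a_k)\le4^{-k/\sigma}f(a_0)$, and so $f(a_0+2h)=0$. Apply this to the directions $\pm e_1,\dots,\pm e_d$ and use the continuity of $\rho$.
\end{proof}

\section{Appendix: Proof of Lemma \ref{cc}}\label{sec:appendix}

\begin{proof}[Proof of Lemma \ref{cc}]
Pass to a subsequence which realizes the upper limit and along which $F_n$ converges weakly. After subtracting the limiting equation we may assume that $u=h=0$.

Let $v_n=\zeta u_n$, extended by zero to $\R^d\times(-1,0)$. Each commutator with $\zeta$ has at most one derivative falling on an $L^2$ function. For example, $\zeta\Delta h_n=\Delta(\zeta h_n)-2\nabla\cdot(h_n\nabla\zeta)+h_n\Delta\zeta$. Therefore
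\begin{equation}\label{local}
\partial_tv_n=\Delta(\zeta h_n)+\nabla^2\!:\!(\zeta S_n)+R_n,
\end{equation}
where $R_n$ is bounded in $L^2(-1,0;H^{-1}(\R^d))$.

The functions $v_n$ are supported in $B_1$ and tend to zero weakly in $L^2$. By Eq.\eqref{local}, $\partial_tv_n$ is bounded in $L^2(-1,0;H^{-2})$. The Aubin--Lions lemma gives $v_n\to0$ in $L^2(-1,0;H^{-1})$. Hence $\psi_n:=(1-\Delta)^{-1}v_n$ is bounded in $L^2(-1,0;H^2)$ and tends to zero in $L^2(-1,0;H^1)$.

We pair Eq.\eqref{local} with $\psi_n$. The Lions--Magenes lemma for the triple $L^2\subset H^{-1}\subset H^{-2}$ justifies the integration in time. Since $v_n$ vanishes near $t=-1$ and $\Delta\psi_n=\psi_n-v_n$,
$$
\frac12\|v_n(0)\|_{H^{-1}}^2+\int_{Q_1}\zeta^2u_nh_n=\int_{Q_1}\zeta h_n\psi_n+\int_{Q_1}\zeta S_n:D^2\psi_n+\int_{-1}^0\langle R_n,\psi_n\rangle\,dt .
$$
The first and third terms on the right tend to zero because $\psi_n\to0$ in $L^2(-1,0;H^1)$. The second tends to zero because $S_n\to0$ in $L^2$. The first term on the left is nonnegative, and the lemma follows.
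\end{proof}

\begin{thebibliography}{HMVV}

\bibitem[A]{a} D. G. Aronson, Regularity properties of flows through porous media, \emph{SIAM J. Appl. Math.}, 17(1969): 461--467.

\bibitem[AMU]{amu} D. J. Ara\'ujo, A. F. Maia and J. M. Urbano, Sharp regularity for the inhomogeneous porous medium equation, \emph{J. Anal. Math.}, 140(2020): 395--407.

\bibitem[B]{b} H. Br\'ezis, Monotonicity methods in Hilbert spaces and some applications to nonlinear partial differential equations, in \emph{Contributions to Nonlinear Functional Analysis}, Academic Press, 1971.

\bibitem[BS]{bs} A. Bertozzi and D. Slep\v{c}ev, Existence and uniqueness of solutions to an aggregation equation with degenerate diffusion, \emph{Commun. Pure Appl. Anal.}, 9(2010): 1617--1637.

\bibitem[C]{c} L. A. Caffarelli, Interior a priori estimates for solutions of fully non-linear equations, \emph{Ann. of Math.}, 130(1989): 189--213.

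\bibitem[CCY]{ccy} J. A. Carrillo, K. Craig and Y. Yao, Aggregation-diffusion equations: dynamics, asymptotics, and singular limits, in \emph{Active Particles, Volume 2}, Birkh\"auser, 2019; arXiv:1810.03634.

\bibitem[CG]{cg} J. A. Carrillo and R. S. Gvalani, Phase transitions for nonlinear nonlocal aggregation-diffusion equations, \emph{Comm. Math. Phys.}, 382(2021): 485--545.

\bibitem[CHMV]{chmv} J. A. Carrillo, F. Hoffmann, E. Mainini and B. Volzone, Ground states in the diffusion-dominated regime, \emph{Calc. Var. Partial Differential Equations}, 57(2018), article 127.

\bibitem[CKY]{cky} L. Chayes, I. Kim and Y. Yao, An aggregation equation with degenerate diffusion: qualitative property of solutions, arXiv:1204.3938 (2012).

\bibitem[DF]{df} E. DiBenedetto and A. Friedman, H\"older estimates for nonlinear degenerate parabolic systems, \emph{J. Reine Angew. Math.}, 357(1985): 1--22.

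\bibitem[DK]{dk} B. E. J. Dahlberg and C. E. Kenig, Weak solutions of the porous medium equation, \emph{Trans. Amer. Math. Soc.}, 336(1993): 711--725.

\bibitem[GM]{gm} E. Giusti and M. Miranda, Sulla regolarit\`a delle soluzioni deboli di una classe di sistemi ellittici quasi-lineari, \emph{Arch. Rational Mech. Anal.}, 31(1968): 173--184.

\bibitem[HMVV]{hmvv} Y. Huang, E. Mainini, J. L. V\'azquez and B. Volzone, Nonlinear aggregation-diffusion equations with Riesz potentials, \emph{J. Funct. Anal.}, 287(2024); arXiv:2205.13520.

\bibitem[HZ]{hz} S. Hwang and Y. P. Zhang, Continuity results for degenerate diffusion equations with $L^p_tL^q_x$ drifts, \emph{Nonlinear Anal.}, 211(2021).

\bibitem[IK]{ik} J. H. Irving and J. G. Kirkwood, The statistical mechanical theory of transport processes. IV. The equations of hydrodynamics, \emph{J. Chem. Phys.}, 18(1950): 817--829.

\bibitem[KZ]{kz} I. Kim and Y. P. Zhang, Regularity properties of degenerate diffusion equations with drifts, \emph{SIAM J. Math. Anal.}, 50(2018): 4371--4406.

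\bibitem[V]{v} J. L. V\'azquez, \emph{The Porous Medium Equation: Mathematical Theory}, Oxford University Press, 2007.

\bibitem[Z]{z} Y. P. Zhang, On a class of diffusion-aggregation equations, \emph{Discrete Contin. Dyn. Syst.}, 40(2020): 907--932; arXiv:1801.05543.

\end{thebibliography}
\end{document}
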